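\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\td}{\mathbb T^d}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{~~$\Diamond$\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Sharp error estimates for sampling-type operators\\ in $L_p$-spaces, $0<p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

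\begin{document}
\maketitle

\begin{abstract}
The estimate of Kolomoitsev and Skopina for the $L_p$-error of the quasi-projection operators $Q_j(f,\phi,\w\phi)$ is extended to all $0<p\le\infty$ and sharpened. We find exactly which radial decay of the kernel guarantees the estimate. For $p<1$ and approximation order $s$, the critical power is $\max\{d/p,\,d+s-1+1/p\}$. The term containing best approximations is replaced by one adapted to $\w\phi$, which is optimal for $p\le1$, and for all $p$ if $\w\phi$ has compact support. For such $\w\phi$, rapidly decreasing $\phi$ and any dilation matrix, we obtain the exact order of the error on all anisotropic Besov classes.
\end{abstract}

\textbf{Keywords.} Quasi-projection operators, Exact order of approximation, Quasi-Banach spaces, Moduli of smoothness, Anisotropic Besov spaces.

\medskip
\textbf{AMS Subject Classification.} 41A35, 41A25, 41A17, 42B25, 94A20

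\section{Introduction}

A function $f\in L_2(\R)$ with spectrum in $[-2^{j-1},2^{j-1}]$ is the sum of its Kotel'nikov--Shannon series $\sum_kf(2^{-j}k)\,{\rm sinc}(2^jx-k)$. Replacing sinc by a function $\phi$, point evaluation by a distribution $\w\phi$, and the factor $2$ by a matrix $M$ leads to the quasi-projection operators
$$
Q_j(f,\phi,\w\phi)=|\det M|^j\sum_{k\in\zd}\langle f,\w\phi(M^j\cdot+k)\rangle\,\phi(M^j\cdot+k).
$$
For a function $\w\phi$ and $p\ge1$, their $L_p$-error was studied in \cite{LJC,Jia2}, among many other papers. Distributions $\w\phi$ were treated in \cite{KrS} for $p\ge2$. Kolomoitsev and Skopina \cite{KS} then bounded the error, for $1\le p<\infty$, by a modulus of smoothness plus a weighted series of best approximations. In \cite{KS21,KS22} they added band-limited $\phi$, the uniform norm, more general weights, and lower estimates in special cases.

For point sampling and $1\le p<\infty$, matching direct and inverse estimates are known in terms of quantities involving the values of $f$ at the nodes \cite{KL,K25}. Estimates using smoothness in two metrics are given in \cite{K26}. The results for $p<1$ known to us concern band-limited kernels with the error averaged over shifts of the grid \cite{BRS}, spline quasi-interpolants \cite{Dung}, or Hardy and Triebel--Lizorkin norms \cite{Kyr}.

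Our aim is to prove the estimate of \cite{KS} for all $0<p\le\infty$ (Theorem~\ref{T1}), with the optimal decay condition (Theorem~\ref{T2}) and the optimal series of best approximations (Theorem~\ref{T3}). We also find the exact order of the error for an arbitrary dilation matrix (Theorem~\ref{T4} and Corollary~\ref{C}), which the modulus of smoothness may overestimate.

\section{Notation}

For $\beta\in\zd_+$, put $[\beta]=\beta_1+\dots+\beta_d$. By $\Pi_s$ we denote the polynomials of total degree at most $s$. Periodic means $\zd$-periodic, and $\td$ is identified with $[-1/2,1/2]^d$. The Fourier transform is $\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, its support is the spectrum of $f$, and $\mathcal S$ is the Schwartz class.

Throughout, $0<p\le\infty$, $X_p=L_p(\rd)$ for $p<\infty$, and $X_\infty=C_0(\rd)$. We set
$$
r=\min\{1,p\},\qquad \frac1q=\Big(1-\frac1p\Big)_+,\qquad
\theta=\begin{cases}\min\{p,2\},&p<\infty,\\1,&p=\infty.\end{cases}
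$$
Thus $\|\cdot\|_p^r$ is subadditive. For $p\ge1$, the space $\Lc_p$ has the norm $\|\sum_k|\phi(\cdot+k)|\|_{L_p(\td)}$. For $p<1$, we put $\Lc_p=L_p$. In both cases $\sum_k|\phi(x+k)|<\infty$ a.e.\ for $\phi\in\Lc_p$.

We fix a real $d\times d$ matrix $M$ with all eigenvalues greater than $1$ in modulus, and put $m=|\det M|$. Let $G\supset[-2,2]^d$ be a closed ball, centered at the origin, of the norm $(\sum_{k\ge0}|M^{*-k}\xi|^2)^{1/2}$. Each of the ellipsoids $G_n=M^{*n}G$, $n\in\Z$, lies in the interior of the next one. Set
$$
\B_n=\{T\in\mathcal S:\supp\h T\subset G_n\},\qquad E_n(f)_p=\inf_{T\in\B_n}\|f-T\|_p .
$$
We fix a real even $\eta\in\B_1$ with $\h\eta=1$ on $G$, and put $\eta_n=m^n\eta(M^n\cdot)$.

The best approximation by functions from $L_p\cap L_\infty$ with spectrum in $\delta M^{*n}\td$, $0<\delta\le1$, is denoted by $E_{\delta M^n}(f)_p$ (the matrix is transposed as in \cite{KS21}). Multiply such a function by $\zeta(tx)$, where $\zeta\in\mathcal S$ is band-limited and $|\zeta|\le\zeta(0)=1$, and let $t\to0$. This gives $E_n(f)_p\le E_{\delta M^n}(f)_p$ for $f\in X_p$. The reverse inequality holds after a fixed shift of the index. So the Besov space $\mathbb B^\alpha_{p,u}(M)$ of \cite{KS}, $\alpha>0$, $0<u\le\infty$, can be given the quasi-norm
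$$
\|f\|_p+\big\|\{m^{\nu\alpha/d}E_\nu(f)_p\}_{\nu\ge1}\big\|_{\ell_u},\qquad f\in X_p.
$$

With $\Delta_h^sf=\sum_{\nu=0}^s(-1)^\nu\binom s\nu f(\cdot+\nu h)$, we write
$$
\Omega_s(f,M^{-j})_p=\sup_{|M^jh|<1}\|\Delta_h^sf\|_p,\qquad \omega_s(f)=\Omega_s(f,I)_p,\qquad |T|_s=\sum_{[\beta]=s}\|D^\beta T\|_p,
$$
and
$$
\gamma=\max\{d-1,\ (d+s-1)r\}.
$$
We abbreviate $Q_jf=Q_j(f,\phi,\w\phi)$ and $Q=Q_0$. The positive constants $c$, $C$, and those in $\asymp$, never depend on $f$, $j$, or the majorants $\omega$, $\e$ used below.

\section{Preliminary information and auxiliary results}

In \cite{KS}, $\w\phi\in\mathcal S'_{N,p}$ means that $\h{\w\phi}$ is a function bounded by $C(1+|\xi|)^N$, and that $\overline{\h{\w\phi}}$ acts as an $L_p$-multiplier of norm $O(m^{nN/d})$ on functions with spectrum in $M^{*n}\td$, $n\ge0$. The main results of that paper, Theorems 16 and 17, read as follows.

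\medskip\noindent{\bf Theorem A.} {\it Let $1\le p<\infty$, $N\ge0$, $s\in\N$, $0<\delta<1/2$, $\phi\in\Lc_p$, $\w\phi\in\mathcal S'_{N,p}$, and $\h{\w\phi}\in C^{s+d+1}(2\delta\td)$. Let $\h\phi$ vanish to order $s$ on $\zd\setminus\{0\}$, and let $1-\h\phi\overline{\h{\w\phi}}$ vanish to order $s$ at $0$. Suppose that either $\phi$ has compact support, or $\h\phi\in C^{s+d+1}(2\delta\td+\zd)$ and $\sum_{l\ne0}\sup_{2\delta\td}|D^\beta\h\phi(\cdot+l)|<\infty$ for $s\le[\beta]\le s+d+1$. Then, for $f\in\mathbb B_{p,1}^{d/p+N}(M)$,
\begin{equation}\label{old}
\|f-Q_jf\|_p\le C\Big(\Omega_s(f,M^{-j})_p+\sum_{n=0}^\infty m^{n(\frac1p+\frac Nd)}E_{\delta M^{j+n}}(f)_p\Big).
\end{equation}
If $\w\phi\in\Lc_q$, then the estimate holds without the series for all $f\in L_p$.}

\medskip

This leaves several gaps. The range $p<1$ is missing, and the kernel must decay like $|x|^{-d-s-1}$. The weights in \eqref{old}, like the weights $m^{n/p}\alpha(M^n)$ in \cite{KS21}, grow at least as fast as $m^{n/p}$, so all singular measures are treated as point masses. Finally, $\Omega_s$ sees only the total degree of the reproduced polynomials, not their position relative to $M$.

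We begin with known facts.

\begin{lem}\label{known}
$(i)$ {\rm(\cite[Ch.~1]{Tr})} For $T\in\B_0$, we have $\|\{\max_{k+[0,1]^d}|T|\}_k\|_{\ell_p}\le C\|T\|_p$ and $\|D^\beta T\|_p\le C_\beta\|T\|_p$. If $p<1$, and $T\in\mathcal S$ has spectrum in $2G_{n+1}$, then $\|T\|_1\le Cm^{n(1/p-1)}\|T\|_p$.

$(ii)$ {\rm(\cite[Properties 2 and 12, \S2.1]{KT})} For $f\in X_p$ and $n\in\Z$, we have $E_n(f)_p\le C_n\omega_s(f)$, and $E_n(f)_p\to0$ as $n\to\infty$. For $T\in\B_0$, we have $|T|_s\asymp\omega_s(T)$.

$(iii)$ {\rm(\cite[Theorem 2.1]{Jia1}, \cite[Proposition 5]{NU})} We have $\|\sum_kc_k\phi(\cdot+k)\|_p\le\|\phi\|_{\Lc_p}\|c\|_{\ell_p}$. If $p\ge1$, then $\|\{\langle f,\psi(\cdot+k)\rangle\}_k\|_{\ell_p}\le\|\psi\|_{\Lc_q}\|f\|_p$.

$(iv)$ {\rm(Littlewood--Paley theorem, \cite{Bow})} If $1<p<\infty$ and $F\in\mathcal S$, then
$$\|F\|_p\asymp\Big\|\Big(\sum_{n\in\Z}|F*(\eta_n-\eta_{n-1})|^2\Big)^{1/2}\Big\|_p\le\Big(\sum_{n\in\Z}\|F*(\eta_n-\eta_{n-1})\|_p^\theta\Big)^{1/\theta}.$$
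\end{lem}

In $(ii)$, one passes to Schwartz approximants as in Section~2. For $p<1$, the first inequality in $(iii)$ is the $p$-triangle inequality.

\begin{defi}
A pair $\phi\in L_p$, $\w\phi\in\mathcal S'$ is {\em admissible} if, for all $n\ge0$, the series $QT$ converges unconditionally in $L_p$ for $T\in\B_n$, and
$$
w_n:=1+\sup\{\|QT\|_p:\ T\in\B_n,\ \|T\|_p\le1\}<\infty .
$$
A function $K\in L_p$ is a {\em kernel} of the pair if, for some $n_0\ge1$,
\begin{equation}\label{ker}
QT=\sum_{k\in\zd}T(k)K(\cdot-k),\qquad T\in\B_{-n_0}.
\end{equation}
\end{defi}

A kernel always exists. Indeed, let $\zeta\in\mathcal S$ have spectrum inside $\td$, with $\h\zeta=1$ on $G_{-n_0}$. Then $T=\sum_kT(k)\zeta(\cdot-k)$ for $T\in\B_{-n_0}$, so $K=Q\zeta$ is a kernel. If $\w\phi$ is the delta-function, one may take $K=\phi$.

For a sequence $\e_\nu\downarrow0$, put
\begin{equation}\label{R}
\Rc_j(\e)^r:=\sum_{n=1}^\infty w_n^r(\e_{j+n-1}^r-\e_{j+n}^r)
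=w_1^r\e_j^r+\sum_{n=1}^\infty(w_{n+1}^r-w_n^r)\e_{j+n}^r .
\end{equation}
The second form shows that $\Rc_j$ is monotone in $\e$. We write $\Rc_j(f)$ when $\e_\nu=E_\nu(f)_p$. Let $\Rc_j^*=\Rc_j$ for $p\le1$. For $p>1$, let $\Rc_j^*$ be the first sum in \eqref{R} with $w_{n-1}$ in place of $w_n$. By \eqref{R}, $\Rc^*_j\asymp\Rc_j$ if $w_{n+1}/w_n$ is bounded, and also on the sequences with $\e_\nu\le A\e_{\nu+1}$ for a fixed $A$.

Now we extend $Q$. Suppose that
\begin{equation}\label{ser}
f=\sum_ih_i,\qquad h_i\in\B_{n_i},\quad n_i\ge0,\qquad \sum_i(w_{n_i}\|h_i\|_p)^r<\infty .
\end{equation}
We set $Qf=\sum_iQh_i$. This does not depend on the representation: if $\sum_ih_i=0$, then
$$
\Big\|\sum_{n_i\le N}Qh_i\Big\|_p^r\le w_N^r\Big\|\sum_{n_i>N}h_i\Big\|_p^r\le\sum_{n_i>N}(w_{n_i}\|h_i\|_p)^r\to0,\qquad N\to\infty.
$$
So $Q$ is linear on its domain. It agrees with the extension in \cite{KS}, which is defined by a telescoping series of the form \eqref{ser}. As there, $Q_jf=(Q[f(M^{-j}\cdot)])(M^j\cdot)$. For $f_j=m^{-j/p}f(M^{-j}\cdot)$, we have $\|f_j\|_p=\|f\|_p$ and
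\begin{equation}\label{scal}
\|f-Q_jf\|_p=\|f_j-Qf_j\|_p,\qquad E_{j+n}(f)_p=E_n(f_j)_p,\qquad\Omega_s(f,M^{-j})_p=\omega_s(f_j).
\end{equation}

\begin{lem}\label{tail}
If the pair is admissible, $f\in X_p$, and $\Rc_0(f)<\infty$, then $Qf$ is defined and
$\|Qf\|_p^r\le6(w_0^r\|f\|_p^r+\Rc_0(f)^r)$.
\end{lem}

\begin{pf}
Let $f\ne0$, $n(t)=\min\{n\ge0:E_n(f)_p^r<t\}$, and $t_i=2^{-i}\|f\|_p^r$. Put $T_0=0$. For $i\ge1$, choose $T_i\in\B_{n(t_i)}$ with $\|f-T_i\|_p^r<t_i$. Then $h_i=T_i-T_{i-1}\in\B_{n(t_i)}$ and $\|h_i\|_p^r\le3t_i$. Since $w_{n(t)}$ is nonincreasing in $t$,
$$
\sum_{i\ge1}(w_{n(t_i)}\|h_i\|_p)^r\le6\int_0^{t_0}w_{n(t)}^r\,dt\le6\big(w_0^r\|f\|_p^r+\Rc_0(f)^r\big).
$$
Thus $f=\sum_ih_i$ is a representation \eqref{ser}, and the bound follows.
\end{pf}

The weights can be computed from $\w\phi$. Put $\w\phi^{(n)}=\w\phi*\eta_n$ and
$$
v_n=1+m^{n(1/r-1)}\Big\|\Big(\sum_k|\w\phi^{(n)}(\cdot+k)|^r\Big)^{1/r}\Big\|_{L_q(\td)},\qquad n\ge0 .
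$$

\begin{lem}\label{weights}
Let $\phi\in\Lc_p$, $\phi\ne0$.

$(i)$ If all $v_n$ are finite, then the pair is admissible and $w_n\le Cv_n$.

$(ii)$ If $\w\phi$ has compact support, then $v_n\asymp1+m^{n(1/r-1)}\|\w\phi*\eta_n\|_q$ and $v_n\le Cw_{n+1}$. Moreover, there are $h_n\in\B_{n+1}$ with $\|h_n\|_p\le1$ such that, for every finite set of numbers $\lambda_n\ge0$,
\begin{equation}\label{low}
\Big\|Q\sum_n\lambda_nh_n\Big\|_p^r\ge c\Big(\sum_n\lambda_nv_n\Big)^r-C\sum_n\lambda_n^r .
\end{equation}
\end{lem}

\begin{pf}
$(i)$ For $T\in\B_n$, the coefficients of $QT$ are $c_k=\langle T,\w\phi^{(n)}(\cdot+k)\rangle$. If $p\ge1$, apply Lemma~\ref{known}$(iii)$; for $p=\infty$, note also that $c_k\to0$. If $p<1$, apply Lemma~\ref{known}$(i)$ to the product $T\,\overline{\w\phi^{(n)}(\cdot+k)}$:
$$
|c_k|^p\le Cm^{n(1-p)}\int|T(x)|^p|\w\phi^{(n)}(x+k)|^p\,dx .
$$
Summing over $k$ gives $\|c\|_{\ell_p}\le Cv_n\|T\|_p$, and we apply Lemma~\ref{known}$(iii)$ again.

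$(ii)$ Let $\w\phi$ have order $N$ and support in $\{|x|<b-1\}$. For $|x|\ge b$ and every $L$,
$$
|\w\phi^{(n)}(x)|\le C_Lm^n(1+\|M^n\|)^N\|M^{-n}\|^L|x|^{-L}.
$$
Since $\|M^{-n}\|$ decays geometrically, this implies, for every $L$ and uniformly in $n\ge0$,
\begin{equation}\label{far}
m^{n(1/r-1)}|\w\phi^{(n)}(x)|\le C_L|x|^{-L},\qquad|x|\ge b .
\end{equation}
Hence both $v_n$ and $1+m^{n(1/r-1)}\|\w\phi^{(n)}\|_q$ are equivalent to $1+v_n'$, where $v_n'=m^{n(1/r-1)}\|\w\phi^{(n)}\|_{L_q(|x|\le b)}$.

If $p>1$, choose $y_n$ supported in $\{|x|\le b\}$ with $\|y_n\|_p=1$ and $\langle y_n,\w\phi^{(n)}\rangle=v_n'$. Put $h_n=\eta_n*y_n/\|\eta\|_1$. If $p\le1$, let $|\w\phi^{(n)}|$ attain its maximum over $\{|x|\le b\}$ at $x_n$. Let $h_n$ be $\eta_n(\cdot-x_n)/\|\eta_n\|_p$ times a suitable unimodular constant, and note that $\|\eta_n\|_p=m^{n(1-1/p)}\|\eta\|_p$. In both cases, using \eqref{far},
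$$
\langle h_n,\w\phi\rangle=cv_n',\qquad\sum_{|k|>2b}|\langle h_n,\w\phi(\cdot+k)\rangle|^r\le C .
$$

The functions $\phi(\cdot+k)$, $|k|\le2b$, are linearly independent. Otherwise, for some $x$, a nonzero trigonometric polynomial would annihilate the nonzero continuous function $\sum_k\phi(x+k)e^{2\pi i(k,\xi)}$. Therefore,
$$
\Big\|\sum_kc_k\phi(\cdot+k)\Big\|_p^r\ge c|c_0|^r-C\sum_{|k|>2b}|c_k|^r .
$$
This gives \eqref{low}. Taking a single term in \eqref{low}, we get $v_n\le Cw_{n+1}$.
\end{pf}

The next lemma uses test functions with coefficients $\e_{n-1}-\e_n$. This is a classical device for classes with prescribed best approximations, cf.~\cite{Osk}.

\begin{lem}\label{test}
Let the pair be admissible. If $p>1$, suppose also that $0\ne\phi\in\Lc_p$ and that $\w\phi$ has compact support. Let $\e_\nu\downarrow0$. Then
$$
\sup\Big\{\|f-Qf\|_p^r:\ f\in\bigcup_n\B_n,\ \|f\|_p\le\e_0,\ E_n(f)_p\le\e_n\ (n\ge0)\Big\}\ge c\,\Rc^*_0(\e)^r-C\e_0^r .
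$$
\end{lem}

\begin{pf}
Put $\lambda_n^r=\e_{n-1}^r-\e_n^r$. If $F_n\in\B_n$ and $\|F_n\|_p\le1$, then $f=\sum_{n=1}^N\lambda_nF_n$ satisfies all the constraints. For $p>1$, take $F_n=h_{n-1}$ and use \eqref{low} together with $w_{n-1}\le Cv_{n-1}$.

For $p\le1$, choose $F_n$ with $\|QF_n\|_p\ge(w_n-1)/2$, and translate these functions by integer vectors. The operator $Q$ commutes with such translations. As the mutual distances of the vectors tend to infinity, $\|Qf\|_p^p\to\sum_n\lambda_n^p\|QF_n\|_p^p$.

In both cases it remains to subtract $\|f\|_p^r\le\e_0^r$ and let $N\to\infty$.
\end{pf}

The key to the case $p<1$ is a discrete Sobolev inequality. Its proof adapts the method of estimating rearrangements through sections and the Loomis--Whitney inequality, see Kolyada~\cite{Koly}. A {\em row} of a cube $B\subset\zd$ is its nonempty intersection with a line parallel to a coordinate axis.

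\begin{lem}\label{sob}
Let $0<p<1$, $s\in\N$, and let $B\subset\zd$ be a cube with $n^d$ points. Suppose that $F:B\to\mathbb C$ and $u:B\to[0,\infty)$ satisfy
\begin{equation}\label{row}
|\Delta_h^sF(k)|\le|h|^{s-1}\sum_{i\in\ell}u_i
\end{equation}
whenever $h\ne0$ and $k,k+h,\dots,k+sh$ lie in a row $\ell$. Then, with $C=C(p,s,d)$,
$$
\Big(\sum_B|F|\Big)^p\le Cn^{d(p-1)}\sum_B|F|^p+Cn^{\gamma-d+1}\sum_Bu^p .
$$
\end{lem}

\begin{pf}
Order the points of $B$ so that the values of $|F|$ are $F_1^*\ge F_2^*\ge\dots$, and let $I_t$ be the set of the first $t$ points. Let $u_1^*\ge u_2^*\ge\dots$ be the sums of $u^p$ over all rows, followed by zeros. Thus $\sum_iu_i^*=d\sum_Bu^p$.

Put $L=2^{s+1}$, and let $t$ run over the powers $1,L,L^2,\dots$ not exceeding $n^d$. We claim that, for a small $c_0=c_0(s,d)\le1/L$,
\begin{equation}\label{rear}
F_t^*\le2^sF_{Lt}^*+Ct^{(s-1)/d}\big(u^*_{\lceil y_t\rceil}\big)^{1/p},\qquad y_t=\frac{t^{1-1/d}}{4L},\quad t\le c_0n^d .
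\end{equation}

Call a row heavy if it contains more than $H=2Lt^{1/d}$ points of $I_{Lt}$, and light otherwise. Each direction has at most $t^{1-1/d}/2$ heavy rows, so for $d=1$ there are none. For $d\ge2$, the Loomis--Whitney inequality \cite{LW} bounds $(\#A)^{d-1}$ by the product of the cardinalities of the $d$ projections of $A\subset\zd$ onto the coordinate hyperplanes. Hence at most $t/2$ points have all their rows heavy. In either case, at least $t/2$ points of $I_t$ lie in light rows, and so at least $t/(2H)=y_t$ light rows meet $I_t$. One of them, $\ell$, satisfies $\sum_\ell u^p\le u^*_{\lceil y_t\rceil}$.

Take $k\in\ell\cap I_t$, and let $e$ be the unit vector pointing from $k$ to the farther end of $\ell$. For each $\nu=1,\dots,s$, at most $H$ positive integers $z$ satisfy $k+\nu ze\in I_{Lt}$. So there is an integer $z\in[1,sH+1]$ for which none of these $s$ points is in $I_{Lt}$. They belong to $\ell$ if $c_0$ is small, since then $s(sH+1)\le(n-1)/2$. Now \eqref{row} with $h=ze$, and the inequality $\sum_\ell u\le(\sum_\ell u^p)^{1/p}$, give \eqref{rear}.

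Let $\Sigma=\sum_ttF_t^*$, so that $\sum_B|F|\le L\Sigma$. There are boundedly many terms with $t>c_0n^d$, and each is at most $t^{1-1/p}(\sum_B|F|^p)^{1/p}$. To the others we apply \eqref{rear}. The terms $2^stF^*_{Lt}=\frac12LtF^*_{Lt}$ add up to at most $\Sigma/2$ and are absorbed. Therefore,
$$
\Sigma^p\le Cn^{d(p-1)}\sum_B|F|^p+C\sum_tt^{p(d+s-1)/d}\,u^*_{\lceil y_t\rceil}.
$$
If $d=1$, then $\gamma=sp$ and the last sum is at most $Cn^\gamma u_1^*$. If $d\ge2$, then $t^{p(d+s-1)/d}\le4Ln^{\gamma-d+1}y_t$. The numbers $y_t$ form an increasing geometric progression, whence
$\sum_ty_tu^*_{\lceil y_t\rceil}\le C\int_0^\infty u^*_{\lceil y\rceil}dy=Cd\sum_Bu^p$.
\end{pf}

\begin{lem}\label{jack}
Let $s\in\N$. Suppose that a measurable function $K$ satisfies the following conditions:
\begin{itemize}
\item[1)] $|K(x)|\le g(x)\Phi(|x|)$, where $g\in L_p(\td)$ is periodic and $\Phi:[0,\infty)\to[0,\infty)$ is nonincreasing;
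\item[2)] $\int_1^\infty\Phi(t)^r\,t^\gamma\,dt<\infty$;
\item[3)] $\sum_kP(k)K(x-k)=P(x)$ a.e.\ for all $P\in\Pi_{s-1}$.
\end{itemize}
Then $\|T-\sum_kT(k)K(\cdot-k)\|_p\le C|T|_s$ for all $T\in\B_0$.
\end{lem}

\begin{pf}
Condition 2) implies $\Phi(t)=O(t^{-d-s})$, so the series in 3) converges absolutely a.e. For $l\in\zd$, let $u_l=\max_{[\beta]=s}\max_{l+[0,1]^d}|D^\beta T|$. By Lemma~\ref{known}$(i)$, $\|u\|_{\ell_p}\le C|T|_s$. Let $F_l$ be the difference between $T$ and its Taylor polynomial of degree $s-1$ at $l$.

For $h\in\zd\setminus\{0\}$, the segment $[0,h]$ is covered by cubes $i+[0,1]^d$, $i\in\Gamma_h$, with $\#\Gamma_h\le C|h|$. The integral form of the remainder gives $|F_l(l+h)|\le C|h|^{s-1}\sum_{i\in\Gamma_h}u_{l+i}$. Hence
\begin{equation}\label{tay}
\|\{F_l(l+h)\}_l\|_{\ell_p}\le C|h|^{s-1+1/r}\|u\|_{\ell_p}.
\end{equation}
For $R\in\N$, put $V_R(l)=\sum_{|h|_\infty\le R}|F_l(l+h)|$. We claim that
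\begin{equation}\label{V}
\|V_R\|_{\ell_p}^r\le CR^{\gamma+1}\|u\|_{\ell_p}^r .
\end{equation}
For $p\ge1$, this follows from \eqref{tay} and the triangle inequality, since $\gamma+1=d+s$.

Let $p<1$. We have $\Delta_h^sF_l=\Delta_h^sT$. For $h$ parallel to the $i$-th axis, $|\Delta_h^sT(k)|$ is at most $|h|^{s-1}$ times the integral of $|\partial_i^sT|$ over the segment $[k,k+sh]$. Thus $F_l$ and $u$ satisfy \eqref{row} on the cube $\{|k-l|_\infty\le R\}$, and Lemma~\ref{sob} gives
$$
V_R(l)^p\le CR^{d(p-1)}\sum_{|h|_\infty\le R}|F_l(l+h)|^p+CR^{\gamma-d+1}\sum_{|h|_\infty\le R}u_{l+h}^p .
$$
Summing over $l$ and using \eqref{tay}, we get the factor $R^{(d+s-1)p+1}+R^{\gamma+1}$. This proves \eqref{V}.

For a.e.\ $x\in l+[0,1)^d$, conditions 3) and 1) yield
\begin{align*}
\Big|T(x)-\sum_kT(k)K(x-k)\Big|&=\Big|F_l(x)-\sum_kF_l(k)K(x-k)\Big|\\
&\le Cu_l+g(x)\Big(\Phi(0)V_2(l)+\sum_{i\ge1}\Phi(2^i)V_{2^{i+1}}(l)\Big).
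\end{align*}
By \eqref{V}, the $r$-th power of the $L_p$-norm of the left-hand side is at most
$C\|u\|_{\ell_p}^r\big(1+\sum_i\Phi(2^i)^r2^{i(\gamma+1)}\big)$. The series converges by 2).
\end{pf}

\section{Main results}

\begin{theo}\label{T1}
Let $0<p\le\infty$ and $s\in\N$. Suppose that $(\phi,\w\phi)$ is an admissible pair whose kernel $K$ satisfies conditions 1)--3) of Lemma~\ref{jack}. If $j\in\Z_+$, $f\in X_p$, and $\Rc_j(f)<\infty$, then $Q_jf$ is defined and
\begin{equation}\label{main}
\|f-Q_jf\|_p\le C\bigg(\Omega_s(f,M^{-j})_p+\Big(\sum_{n=1}^\infty w_n^r\big(E_{j+n-1}(f)_p^r-E_{j+n}(f)_p^r\big)\Big)^{1/r}\bigg).
\end{equation}
If $\phi\in\Lc_p$, the weights $w_n$ may be replaced by $v_n$.
\end{theo}

\begin{pf}
By \eqref{scal}, we may assume $j=0$. Given $t>\omega_s(f)$, Lemma~\ref{known}$(ii)$ provides $T\in\B_{-n_0}$ with $\|f-T\|_p\le Ct$, and then $|T|_s\le C\omega_s(T)\le Ct$. By \eqref{ker} and Lemma~\ref{jack},
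\begin{equation}\label{J}
\|T-QT\|_p\le C|T|_s .
\end{equation}
The functions $f-T$ and $f$ have the same best approximations $E_n$, $n\ge0$. So Lemma~\ref{tail} gives $\|Q(f-T)\|_p\le C(t+\Rc_0(f))$. Adding the three estimates and letting $t\to\omega_s(f)$, we get \eqref{main}. The last assertion follows from Lemma~\ref{weights}$(i)$.
\end{pf}

\begin{rem}{\rm
Theorem~\ref{T1} contains Theorem A. Indeed, assume its hypotheses and take $K=Q\zeta$ with $\supp\h\zeta$ inside $\delta\td$. Then
$$
\h K(\xi+l)=\h\zeta(\xi)\overline{\h{\w\phi}(\xi)}\,\h\phi(\xi+l),\qquad\xi\in\td,\quad l\in\zd .
$$
If $\phi$ has compact support, we use that the coefficients of $Q\zeta$ are $O(|k|^{-d-s-1})$. In the other case, $D^\beta\h K\in L_1$ for $[\beta]\le s+d+1$, where the orders below $s$ are handled by Taylor's formula. Either way, 1) and 2) hold with $\Phi(t)=(1+t)^{-d-s-1}$, and 3) follows by Poisson summation.

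Next, $w_n\le Cm^{n(1/p+N/d)}$ by the proof of \cite[Lemma 9]{KS}, so \eqref{main} implies \eqref{old}. If $\w\phi\in\Lc_q$, then $w_n$ is bounded, and $\Rc_j(f)\le CE_j(f)_p\le C\Omega_s(f,M^{-j})_p$.

The kernel enters the proof only through \eqref{J}. So \eqref{main} holds for every admissible pair satisfying \eqref{J} on some $\B_{-n_0}$.}
\end{rem}

For $\Phi(t)=(1+t)^{-a}$, condition 2) means that
$$
a>d+s\quad(p\ge1),\qquad a>\max\Big\{\frac dp,\ d+s-1+\frac1p\Big\}\quad(p<1).
$$
The first is the usual moment condition, cf.~\cite{LJC}. For $p<1$, a termwise use of \eqref{tay} would require $a>s-1+(d+1)/p$, which is more restrictive for all $d$. If $p\le(d-1)/(d+s-1)$, condition 2) says only that $\Phi(|\cdot|)\in L_p$. For $s=1$, this threshold is the exponent $1-1/d$ known in branched transport \cite{Xia}. We now show that 2) cannot be weakened.

\begin{theo}\label{T2}
Let $0<p\le\infty$ and $s\in\N$. Let $\Phi$ be positive and nonincreasing on $[0,\infty)$, with $\int_1^\infty\Phi(t)^rt^\gamma dt=\infty$. Then there is a function $\phi$ such that $|\phi(x)|\le C\Phi(|x|)$, $\phi(x)=O(|x|^{-d-s})$, and $\sum_kP(k)\phi(x-k)=P(x)$ for $P\in\Pi_{s-1}$, but the inequality
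\begin{equation}\label{fail}
\Big\|T-\sum_kT(k)\phi(\cdot-k)\Big\|_p\le C\omega_s(T),\qquad T\in\B_0,
\end{equation}
holds with no constant $C$. If $\gamma>d-1$, then also $\phi\in\Lc_p$.
\end{theo}

\begin{pf}
Put $\Psi(t)=\min\{\Phi(t+\sqrt d),(1+t)^{-(\gamma+1)/r}\}$. By dyadic condensation, we still have $\int_1^\infty\Psi^rt^\gamma dt=\infty$. Also $\Psi(t)\le(1+t)^{-d-s}$. Let $\psi_k=\Psi(|k|)$ for $k_1\ge0$, and $\psi_k=0$ for $k_1<0$. Change the values $\psi_k$ on $\{0,\dots,s-1\}^d$ so that $\sum_k\psi_kP(k)=0$ for all $P\in\Pi_{s-1}$.

Let $\phi_0$ be the bounded compactly supported kernel of tensor product Lagrange interpolation, which on $l+[0,1)^d$ uses the nodes $l+\{0,\dots,s-1\}^d$. Set
$$
\phi=\phi_0+\sum_k\psi_k\chi_{[0,1)^d}(\cdot-k).
$$
Then $\phi$ has the required size and reproduces $\Pi_{s-1}$. If $\gamma>d-1$, then $\psi\in\ell_r$, and so $\phi\in\Lc_p$.

Assume \eqref{fail}. By Lemma~\ref{jack} for $\phi_0$ and Lemma~\ref{known}$(ii)$,
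\begin{equation}\label{conv}
\|\psi*T\|_{\ell_p}\le C|T|_s,\qquad T\in\B_0,\qquad\text{where }(\psi*T)(l)=\sum_k\psi_kT(l-k).
\end{equation}
If $\gamma=d-1$, take $T\ge0$ with $T(0)=1$. Then $(\psi*T)(l)\ge\psi_l-O(|l|^{-L})$ for every $L$, so $\psi\in\ell_p$. This contradicts the divergence of $\int_1^\infty\Psi^pt^{d-1}dt$.

Now let $\gamma=(d+s-1)r$, and put $b_i=\sum_{k:\,k_1=i}\psi_k$. Apply \eqref{conv} to $T_1(x_1)\zeta(x'/\lambda)$, where $x'=(x_2,\dots,x_d)$ and $\zeta\ne0$ is a band-limited Schwartz function. Divide by $\lambda^{(d-1)/p}$ and let $\lambda\to\infty$. Fatou's lemma gives
\begin{equation}\label{one}
\|b*T_1\|_{\ell_p(\Z)}\le C\|T_1^{(s)}\|_{L_p(\R)}
\end{equation}
for all $T_1\in\mathcal S(\R)$ with spectrum in $[-1,1]$.

Let $z\ge0$ be such a function with $z\ge1$ on $[-1,1]$. For $R\ge1$, put $Z(x)=\int(y-x)_+^{s-1}z(y/R)\,dy$. The function $T_1=\Delta_N^sZ$ is the convolution of $z(\cdot/R)$ with a compactly supported spline, so \eqref{one} applies to it. We have $\|T_1^{(s)}\|_p\le CR^{1/p}$ uniformly in $N$. Moreover, $|T_1|\le2^sZ$, and $T_1\to Z$ pointwise as $N\to+\infty$. Since $\sum_i|b_i|(1+|i|)^{s-1}<\infty$, we obtain
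\begin{equation}\label{sig}
\Big\|\Big\{\int\sigma(t)\,z\Big(\frac{n-t}R\Big)dt\Big\}_n\Big\|_{\ell_p(\Z)}\le CR^{1/p},\qquad\sigma(t)=\sum_ib_i(i-t)_+^{s-1}.
\end{equation}
The function $\sigma$ is bounded, and it vanishes for $t<0$ by the moment conditions. For $t\ge s$, the terms with $2t\le i\le3t$ give $\sigma(t)\ge ct^{d+s-1}\Psi(3dt)$.

If $p\le1$, take $R=1$. The $n$-th integral in \eqref{sig} is at least $cn^{d+s-1}\Psi(3dn)-O(n^{-L})$. Hence $\sum_nn^\gamma\Psi(3dn)^p<\infty$, a contradiction. If $p>1$, the integrals with $0\le n\le R$ are all at least $\int_s^R\sigma-C$. This tends to infinity with $R$, which again contradicts \eqref{sig}.
\end{pf}

Next we show that \eqref{main} is the best estimate that can be written in terms of $\Omega_s(f,M^{-j})_p$ and $E_\nu(f)_p$, $\nu\ge j$. In what follows, suprema are taken over those $f$ for which $Q_jf$ is defined, and they may be infinite. All lower bounds use only band-limited Schwartz functions.

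\begin{theo}\label{T3}
Under the assumptions of Theorem~\ref{T1}, let $\phi\in\Lc_p$ and $v_0<\infty$. If $p>1$, let $\w\phi$ have compact support. Then, for all $j\in\Z_+$, $\e_\nu\downarrow0$, and $\omega\ge\e_j$,
$$
c\big(\omega+\Rc_j^*(\e)\big)\le\sup\big\{\|f-Q_jf\|_p:\ \Omega_s(f,M^{-j})_p\le\omega,\ E_\nu(f)_p\le\e_\nu\ (\nu\ge j)\big\}\le C\big(\omega+\Rc_j(\e)\big).
$$
\end{theo}

\begin{pf}
The upper bound follows from Theorem~\ref{T1} and the monotonicity of $\Rc_j$. For the lower bound, we may assume $j=0$. Denote the supremum by $\mathcal M$.

Let $\zeta\in\mathcal S$ have spectrum inside $\td$, with $\h\zeta(0)=1$. The functions $\zeta$ and $e^{2\pi ix_1}\zeta$ belong to $\B_0$, and their periodizations are $1$ and $e^{2\pi ix_1}$. On the other hand, $v_0<\infty$ implies $\w\phi^{(0)}\in L_1$. So for $T\in\B_0$ the coefficients of $QT$ are summable, and the periodization of $QT$ is a constant multiple of $\sum_k\phi(\cdot+k)$. Thus one of the two functions is not reproduced by $Q$. Its multiples give $\mathcal M\ge c\omega\ge c\e_0$.

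The functions in Lemma~\ref{test} satisfy $\omega_s(f)\le2^{s/r}\omega$. Hence $\mathcal M^r\ge c\Rc_0^*(\e)^r-C\e_0^r$. The two bounds together prove the theorem.
\end{pf}

\begin{rem}\label{noncomp}{\rm
For $p>1$, compact support cannot simply be dropped. Let $p=2$, $d=s=1$, $M=2$, $G=[-2,2]$, $\phi=\chi_{[0,1)}$, and
$$
\h{\w\phi}=z_0+\sum_{n\ge1}2^{n/2}z_n(\cdot-2^n).
$$
Here the $z_n\ge0$ are smooth, with maximum $1$ and disjoint supports in $(-1/2,1/2)$, and $z_0=1$ near $0$. Then $K=\phi$ is a kernel, and $\|QT\|_2=\|\h T\,\h{\w\phi}\|_2$. Hence $w_n\asymp2^{n/2}$ and $\|QT\|_2^2\le\|T\|_2^2+\sum_{n\ge1}2^nE_{n-2}(T)_2^2$. For $\e_\nu=2^{-\nu/2}/(\nu+1)$, the error therefore stays bounded on the band-limited functions of the class in Theorem~\ref{T3}, although $\Rc_0^*(\e)=\infty$.}
\end{rem}

We turn to the exact order of the error for a general matrix $M$. Suppose that
\begin{itemize}
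\item[(H1)] $\w\phi$ has compact support, and $|\phi(x)|\le C_Lg(x)(1+|x|)^{-L}$ for all $L$, where $g\in L_p(\td)$ is periodic;
\item[(H2)] $Q1=1$, and $QP\ne P$ for some polynomial $P$.
\end{itemize}
Here $QP$ is given by its series, which converges a.e. The second part of (H2) is automatic for compactly supported $\phi$, because then the restrictions of all $QP$ to $\td$ span a finite-dimensional space.

The kernel $K=Q\zeta$ satisfies the same bounds as $\phi$. Since $P=\sum_kP(k)\zeta(\cdot-k)$, formula \eqref{ker} also holds for polynomials. Define
$$
\Lambda P(x)=P(0)-Q[P(\cdot-x)](x)=P(0)-\sum_kP(k-x)K(x-k),\qquad UP=P(M^{-1}\cdot).
$$
Thus $\Lambda$ maps polynomials to periodic functions in $L_p(\td)$. By (H2), $\Lambda1=0$ and $\Lambda\ne0$.

The eigenvalues of $U$ on homogeneous polynomials of degree $k$ are the products of $k$ eigenvalues of $M^{-1}$. So the space of polynomials is the direct sum of finite-dimensional generalized eigenspaces $V_\mu$ of $U$. Put
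$$
\rho=\max\{|\mu|:\Lambda V_\mu\ne0\}\in(0,1),\qquad
\kappa=\max\{k\ge0:\Lambda(U-\mu)^kV_\mu\ne0\text{ for some }|\mu|=\rho\}.
$$
If $M={\rm diag}(m_1,\dots,m_d)$, then $\kappa=0$, and $\rho$ is the largest of the numbers $\prod_i|m_i|^{-\beta_i}$ with $\Lambda y^\beta\ne0$. Polynomial spaces adapted to the eigenvalues of $M$ also occur in the regularity theory of refinable functions \cite{CGV}. The exponent $\theta$ below is that of M.~F.~Timan's inverse theorem \cite{Tim}.

\begin{theo}\label{T4}
Let $0<p\le\infty$, and let {\rm(H1)} and {\rm(H2)} hold. For a positive sequence $\e_\nu\downarrow0$, put
$$
\mathcal E(\e)=\{f\in X_p:\|f\|_p\le\e_0,\ E_\nu(f)_p\le\e_\nu\ (\nu\ge1)\},\qquad
\Ac_j(\e)=\Big(\sum_{n=0}^j\big((n+1)^\kappa\rho^n\e_{j-n}\big)^\theta\Big)^{1/\theta}.
$$
Then, for all $j\in\Z_+$,
$$
c\big(\Ac_j(\e)+\Rc_j^*(\e)\big)\le\sup_{f\in\mathcal E(\e)}\|f-Q_jf\|_p\le C\big(\Ac_j(\e)+\Rc_j(\e)\big).
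$$
\end{theo}

\begin{pf}
Put $a_n=(n+1)^\kappa\rho^n$ and $b_n=\e_{(j-n)_+}$. Since $a_{n+k}\le a_na_k$, we have $\Ac_j(\e)\asymp\|\{a_nb_n\}_{n\ge0}\|_{\ell_\theta}$. By \eqref{scal}, we have to study $\|f-Qf\|_p$ under the constraints
\begin{equation}\label{cons}
\|f\|_p\le\e_0,\qquad E_{-n}(f)_p\le b_n,\qquad E_n(f)_p\le\e_{j+n}\qquad(n\ge0).
\end{equation}

Choose $S$ so that the $S$-th power of the spectral radius of $M^{-1}$ is less than $\rho$. Then $\|M^{-n}\|^S=o(a_n)$, and $V_\mu\subset\Pi_{S-1}$ for $|\mu|\ge\rho$. For $P\in V_\mu$, we have $\Lambda U^nP=\sum_k\binom nk\mu^{n-k}\Lambda(U-\mu)^kP$. So, for any norm on the finite-dimensional space $\Lambda\Pi_{S-1}$,
\begin{equation}\label{an}
\max_{[\beta]<S}\|\Lambda U^ny^\beta\|\le Ca_n\quad(n\ge0),\qquad\max_{[\beta]<S}\|\Lambda U^ny^\beta\|\ge ca_n\quad(n\text{ large}).
\end{equation}

\emph{Upper bound.} Let $T\in\B_{-n_0}$, and let $P_x$ be its Taylor polynomial of degree $S-1$ at $x$. Then
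\begin{equation}\label{exp}
T(x)-QT(x)=\sum_{[\beta]<S}\frac{D^\beta T(x)}{\beta!}\,\Lambda y^\beta(x)-\sum_k\big(T(k)-P_x(k)\big)K(x-k).
\end{equation}
Define $u_i$ as in Lemma~\ref{jack}, with $S$ in place of $s$. For $x\in l+[0,1)^d$, the last sum is at most $C_Lg(x)\sum_i(1+|i-l|)^{-L}u_i$ for every $L$. So its $L_p$-norm is at most $C|T|_S$.

Write $\Lambda P=\sum_il_i(P)Y_i$ for $P\in\Pi_{S-1}$, where $\{Y_i\}$ is a basis of $\Lambda\Pi_{S-1}$. The first sum in \eqref{exp} equals $\sum_iY_i\,\mathcal D_iT$, where $\mathcal D_i=\sum_{[\beta]<S}l_i(y^\beta)D^\beta/\beta!$. By Lemma~\ref{known}$(i)$,
\begin{equation}\label{D}
\|T-QT\|_p\le C\sum_{\mathcal D}\|\mathcal DT\|_p,
\end{equation}
where $\mathcal D$ runs over the operators $\mathcal D_i$ and $D^\beta$, $[\beta]=S$.

If $F\in\B_{-n}$, $n\ge0$, then $F=W(M^{-n}\cdot)$ with $W\in\B_0$, and
$$
\mathcal D_iF(x)=\sum_{[\beta]<S}\frac{(D^\beta W)(M^{-n}x)}{\beta!}\,l_i(U^ny^\beta).
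$$
Hence \eqref{an}, Lemma~\ref{known}$(i)$, and the choice of $S$ give, for every $\mathcal D$ in \eqref{D},
\begin{equation}\label{bern}
\|\mathcal DF\|_p\le Ca_n\|F\|_p,\qquad F\in\B_{-n}.
\end{equation}

Let $f$ satisfy \eqref{cons}. Choose $T_n\in\B_{-n}$ with $\|f-T_n\|_p\le2b_n$, taking $T_n=0$ for $n\ge j$. Put $T=T_{n_0}$. If $p\le1$ or $p=\infty$, then $\theta=r$, and we apply \eqref{bern} to each term of $T=\sum_{n\ge n_0}(T_n-T_{n+1})$.

If $1<p<\infty$, put $\psi_n=\eta_{-n}-\eta_{-n-1}$. Then $T*\psi_n=0$ for $n<n_0$. For $n\ge n_0$, the function $T*\psi_n=(T-T_{n+1})*\psi_n$ belongs to $\B_{1-n}$ and has norm at most $Cb_{n+1}$. We apply Lemma~\ref{known}$(iv)$ to $\mathcal DT$, and then \eqref{bern}.

As $a_{n+1}\asymp a_n$, in both cases we get $\|\mathcal DT\|_p\le C\Ac_j(\e)$. Finally, Lemma~\ref{tail} bounds $\|(f-T)-Q(f-T)\|_p$ by $C(b_{n_0}+\Rc_j(\e))$, and $b_{n_0}\le C\Ac_j(\e)$. Together with \eqref{D}, this proves the upper bound.

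\emph{Lower bound.} Denote the supremum by $\mathcal M$. Lemma~\ref{test} for the sequence $\{\e_{j+n}\}_n$ gives $\mathcal M^r\ge c\Rc^*_j(\e)^r-C\e_j^r$. Since $\e_j\le\Ac_j(\e)$, it suffices to prove that $\mathcal M\ge c\Ac_j(\e)$.

Let $e_\xi=e^{2\pi i(\xi,\cdot)}$, and define $\Lambda e_\xi$ by the same series in $K$ as for polynomials. For $\xi\in[-1,1]^d$, Taylor's formula gives
$$
\Lambda e_{M^{*-n}\xi}=\sum_{[\beta]<S}\frac{(2\pi i\xi)^\beta}{\beta!}\Lambda U^ny^\beta+O\big(\|M^{-n}\|^Sg\big).
$$
The sum, as a function of $(x,\xi)$, lies in a fixed finite-dimensional space, on which all quasi-norms are equivalent. So, by \eqref{an}, there are $n_1\ge n_0$ and points $\xi_n$ interior to $G_{-n}$ such that the functions $H_n=\Lambda e_{\xi_n}$ satisfy
\begin{equation}\label{H}
\|H_n\|_{L_r(\td)}\ge ca_n,\qquad n\ge n_1 .
\end{equation}

Fix a band-limited $z\in\mathcal S$ with $\|z\|_p=1$, and put $z_R=R^{-d/p}z(\cdot/R)$ and $F_n=z_Re_{\xi_n}$. For large $R$, we have $F_n\in\B_{-n}$ and $\|F_n\|_p=1$. Using \eqref{ker} and the bound
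$$
|z(x/R)-z(k/R)|\le C_LR^{-1}(1+|x-k|)^{L+1}(1+|x|/R)^{-L},
$$
we get
\begin{equation}\label{wave}
\|F_n-QF_n-z_Re_{\xi_n}H_n\|_p=O(1/R).
\end{equation}
Note also that $\|z_RH\|_p\to\|H\|_{L_p(\td)}$ as $R\to\infty$ for every periodic $H\in L_p(\td)$.

Put $c_{n_1}=b_{n_1}$ and $c_n=(b_n^r-b_{n-1}^r)^{1/r}$ for $n>n_1$. Only finitely many $c_n$ are nonzero. For any signs and any $k_n\in\zd$, the function $f=\sum_{n\ge n_1}\pm c_nF_n(\cdot-k_n)$ satisfies \eqref{cons}. We claim that
\begin{equation}\label{ac}
\mathcal M\ge c\,\|\{a_nc_n\}_{n\ge n_1}\|_{\ell_\theta}.
\end{equation}
If $p\le2$, let the mutual distances of the $k_n$ tend to infinity, and then let $R\to\infty$. By \eqref{wave}, this gives $\mathcal M^p\ge\sum_nc_n^p\|H_n\|^p_{L_p(\td)}$.

If $p>2$, take $k_n=0$. For complex numbers $t_n$, the mean of $|\sum\pm t_n|^p$ over all signs is at least $(\sum|t_n|^2)^{p/2}$ when $p<\infty$, and $\max_\pm|\sum\pm t_n|\ge\frac12\sum|t_n|$. Letting $R\to\infty$, we obtain
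$$
2\mathcal M\ge\Big\|\Big(\sum_n|c_nH_n|^\theta\Big)^{1/\theta}\Big\|_{L_p(\td)}\ge\Big(\sum_nc_n^\theta\|H_n\|^\theta_{L_\theta(\td)}\Big)^{1/\theta}.
$$
In both cases, \eqref{H} gives \eqref{ac}.

Finally, $(a_nb_n)^r\le\sum_{k=n_1}^na_{n-k}^r(a_kc_k)^r$ for $n\ge n_1$. By Young's inequality in $\ell_{\theta/r}$ and \eqref{ac}, we have $\|\{a_nb_n\}_{n\ge n_1}\|_{\ell_\theta}\le C\mathcal M$. The terms with $n<n_1$ are at most $Ca_{n_1}b_{n_1}$. Hence $\Ac_j(\e)\le C\mathcal M$.
\end{pf}

\begin{coro}\label{C}
Let {\rm(H1)} and {\rm(H2)} hold, $0<p,u\le\infty$, $\alpha>0$, and $\lambda=m^{-\alpha/d}$. Put $1/u_1=(1/r-1/u)_+$ and $1/u_2=(1/\theta-1/u)_+$. The supremum of $\|f-Q_jf\|_p$ over the unit ball of $\mathbb B^\alpha_{p,u}(M)$ is finite if and only if
$$
\big\{\lambda^nm^{n(1/r-1)}\|\w\phi*\eta_n\|_q\big\}_{n\ge0}\in\ell_{u_1}.
$$
In this case $Q_j$ is defined on the whole space, and
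$$
\sup_{\|f\|_{\mathbb B^\alpha_{p,u}(M)}\le1}\|f-Q_jf\|_p\asymp
\begin{cases}
\lambda^j,&\rho<\lambda,\\
(j+1)^{\kappa+1/u_2}\rho^j,&\rho=\lambda,\\
(j+1)^\kappa\rho^j,&\rho>\lambda.
\end{cases}
$$
\end{coro}

\begin{pf}
For a positive sequence $y$ with $\|y\|_{\ell_u}\le1$, put $\e_\nu^r=\sum_{k\ge\nu}(\lambda^ky_k)^r$. By Hardy's inequality, $\|\{\lambda^{-\nu}\e_\nu\}\|_{\ell_u}\le C$. So each class $\mathcal E(\e)$ lies in a fixed multiple of the unit ball. Since $\e_\nu\ge\lambda^\nu y_\nu$, the union of these classes also contains a multiple of the ball.

We have $\Rc_j(\e)^r=\sum_{n\ge1}(w_n\lambda^{j+n-1}y_{j+n-1})^r$, and similarly for $\Rc^*_j$. By H\"older's inequality and its converse,
$$
\sup_y\Rc_j(\e)\asymp\sup_y\Rc_j^*(\e)\asymp\lambda^j\|\{\lambda^nw_n\}\|_{\ell_{u_1}},\qquad
\sup_y\Ac_j(\e)\asymp\lambda^j\big\|\{(n+1)^\kappa(\rho/\lambda)^n\}_{n=0}^j\big\|_{\ell_{u_2}}.
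$$
It remains to apply Theorem~\ref{T4} and the inequalities $cv_{n-1}\le w_n\le Cv_n$ of Lemma~\ref{weights}.
\end{pf}

Let us compare these results with Theorem A on examples. If $\w\phi$ is the delta-function, then $v_n\asymp m^{n/p}$. So the series in \eqref{old} is optimal for point sampling. For $p<1$, it is replaced by $(\sum_nm^nE_{j+n}(f)_p^p)^{1/p}$. If $\w\phi\neq0$ is a bounded function with compact support and $p<1$, then $v_n\asymp m^{n(1/p-1)}$. In contrast to the case $p\ge1$, the second term cannot be omitted for such Kantorovich-type operators.

Next, let $M=2I$, and let $\w\phi$ be a compactly supported probability measure. Suppose that it gives mass $\asymp t^a$ to the balls of radius $t\le1$ centered on its support, where $0\le a<d$. Then $\|\w\phi^{(n)}\|_1\le C$ and $\|\w\phi^{(n)}\|_\infty\le C2^{n(d-a)}$. Moreover, $|\w\phi^{(n)}|$ has integral at least $1/2$ over the $C2^{-n}$-neighborhood of the support, whose volume is $O(2^{-n(d-a)})$. H\"older's inequality gives
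$$
v_n\asymp2^{n\alpha_0},\qquad\alpha_0=\frac dp-\frac a{\max\{1,p\}}.
$$
For $p<\infty$, under (H1) and (H2), the error is therefore bounded on the unit ball of $\mathbb B^\alpha_{p,u}(2I)$ exactly when $\alpha>\alpha_0$, or $\alpha=\alpha_0$ and $u\le r$. For averages over spheres and $1\le p<\infty$, the required smoothness is $1/p$, whereas Theorem A requires $d/p$.

Finally, let $d=2$, $M={\rm diag}(2,8)$, and $p\ge1$. Let $Q$ be interpolation that is piecewise linear in $x_1$ and piecewise constant in $x_2$. Only $s=1$ is allowed in Theorem A, and $\Omega_1(f,M^{-j})_p\ge c(f)2^{-j}$ for every $f\ne0$. But $\Lambda y_1=0$ and $\Lambda y_1^2\ne0$, so $\rho=1/4$ and $\kappa=0$. By Corollary~\ref{C}, the true order on sufficiently smooth classes is $4^{-j}$.

\section{Conclusions}

Theorem~\ref{T1} extends the main estimate of \cite{KS} to all $0<p\le\infty$, under weaker decay and with a smaller second term. Theorems~\ref{T2} and~\ref{T3} show that these two improvements are optimal. Theorem~\ref{T4} and Corollary~\ref{C} give the exact order of the error for every dilation matrix and all anisotropic Besov classes.

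The optimality has the following limits. The decay condition is necessary and sufficient for the class of kernels with a given monotone radial majorant, but it is not a criterion for an individual kernel. For $p>1$, the lower bounds require a compactly supported $\w\phi$, and Remark~\ref{noncomp} shows that some such restriction is needed. In this range they also differ from the upper bounds by a shift of the weights by one index. The shift can matter only if both $w_{n+1}/w_n$ and $\e_\nu/\e_{\nu+1}$ are unbounded.

\begin{thebibliography}{99}

\bibitem{Bow} {\sc M. Bownik}, Anisotropic Triebel--Lizorkin spaces with doubling measures, {\it J. Geom. Anal.} {\bf17} (2007), 387--424.

\bibitem{BRS} {\sc Z. Burinska, K. Runovski, H.-J. Schmeisser}, On the approximation by generalized sampling series in $L_p$-metrics, {\it Sampl. Theory Signal Image Process.} {\bf5} (2006), 59--87.

\bibitem{CGV} {\sc A. Cohen, K. Gr\"ochenig, L. Villemoes}, Regularity of multivariate refinable functions, {\it Constr. Approx.} {\bf15} (1999), 241--255.

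\bibitem{Dung} {\sc Dinh D\~ung}, B-spline quasi-interpolant representations and sampling recovery of functions with mixed smoothness, {\it J. Complexity} {\bf27} (2011), 541--567.

\bibitem{Jia1} {\sc R.-Q. Jia}, Refinable shift-invariant spaces: from splines to wavelets, in: Approximation Theory VIII, vol.~2, World Scientific, 1995, 179--208.

\bibitem{Jia2} {\sc R.-Q. Jia}, Approximation by quasi-projection operators in Besov spaces, {\it J. Approx. Theory} {\bf162} (2010), 186--200.

\bibitem{K25} {\sc Yu. Kolomoitsev}, Special measures of smoothness for approximation by sampling operators in $L_p(\R^d)$, arXiv:2507.00667.

\bibitem{K26} {\sc Yu. Kolomoitsev}, Sampling recovery for intersections of Lipschitz classes in the low-smoothness regime, arXiv:2611.17531.

\bibitem{KL} {\sc Yu. Kolomoitsev, T. Lomako}, Sharp $L_p$-error estimates for sampling operators, arXiv:2202.05034.

\bibitem{KS} {\sc Yu. Kolomoitsev, M. Skopina}, Approximation by sampling-type operators in $L_p$-spaces, arXiv:2001.08796.

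\bibitem{KS21} {\sc Yu. Kolomoitsev, M. Skopina}, Approximation by multivariate quasi-projection operators and Fourier multipliers, arXiv:2006.13272.

\bibitem{KS22} {\sc Yu. Kolomoitsev, M. Skopina}, Uniform approximation by multivariate quasi-projection operators, arXiv:2008.06977.

\bibitem{KT} {\sc Yu. Kolomoitsev, S. Tikhonov}, Properties of moduli of smoothness in $L_p(\R^d)$, {\it J. Approx. Theory} {\bf257} (2020), 105423; arXiv:1907.12788.

\bibitem{Koly} {\sc V. I. Kolyada}, Mixed norms and Sobolev type inequalities, {\it Banach Center Publ.} {\bf72} (2006), 141--160.

\bibitem{KrS} {\sc A. Krivoshein, M. Skopina}, Multivariate sampling-type approximation, {\it Anal. Appl.} {\bf15} (2017), 521--542.

\bibitem{Kyr} {\sc G. C. Kyriazis}, Approximation of distribution spaces by means of kernel operators, {\it J. Fourier Anal. Appl.} {\bf2} (1996), 261--286.

\bibitem{LJC} {\sc J. Lei, R.-Q. Jia, E. W. Cheney}, Approximation from shift-invariant spaces by integral operators, {\it SIAM J. Math. Anal.} {\bf28} (1997), 481--498.

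\bibitem{LW} {\sc L. H. Loomis, H. Whitney}, An inequality related to the isoperimetric inequality, {\it Bull. Amer. Math. Soc.} {\bf55} (1949), 961--962.

\bibitem{NU} {\sc H. Q. Nguyen, M. Unser}, A sampling theory for non-decaying signals, {\it Appl. Comput. Harmon. Anal.} {\bf43} (2017), 76--93.

\bibitem{Osk} {\sc K. I. Oskolkov}, Lebesgue's inequality in a uniform metric and on a set of full measure, {\it Mat. Zametki} {\bf18} (1975), 515--526.

\bibitem{Tim} {\sc M. F. Timan}, Inverse theorems of the constructive theory of functions in $L_p$ spaces, {\it Mat. Sb.} {\bf46} (1958), 125--132.

\bibitem{Tr} {\sc H. Triebel}, Theory of Function Spaces, Birkh\"auser, 1983.

\bibitem{Xia} {\sc Q. Xia}, Optimal paths related to transport problems, {\it Commun. Contemp. Math.} {\bf5} (2003), 251--279.

\end{thebibliography}
\end{document}
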